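\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem*{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\M{\mathcal{M}}
\newcommand\Rec{\mathcal{R}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Occupation times and moments of the diffusion in wind-tree billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the periodic wind-tree billiard, both the maximal and the average distance from the starting point grow like $T^{2/3}$, by theorems of Delecroix--Hubert--Leli\`evre and of Barazer. We determine the time spent at every smaller distance. For each size of the obstacles there is $\kappa\in(0,1)$ such that, up to time $T$, a typical trajectory spends a time $T^{\kappa+3(1-\kappa)\alpha/2+o(1)}$ within distance $T^\alpha$ of its origin, for all $0\le\alpha\le 2/3$. In particular recurrence has a polynomial rate, and the moment of any real order $p$ of the distance has exponent $\max(2p/3,\kappa-1)$. We also prove that the number of visited cells has a growth exponent, which is smaller than $1$.

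On an arbitrary $\Z^d$-cover of a compact translation surface, we show that in almost every direction every trajectory realizes the diffusion rate along a set of times of density one, with a power saving for the exceptional times.
\end{abstract}

\maketitle

\section{Introduction}

Fix $(a,b)\in(0,1)^2$, and remove from the plane an $a\times b$ rectangle with sides parallel to the axes, centered at each point of $\Z^2$. The billiard in the remaining domain is the periodic version \cite{HW} of the wind-tree model of P. and T. Ehrenfest. We write $\phi_t x$ for the position at time $t$ of the particle leaving $x$ at unit speed in direction $\theta$. We call $x$ \emph{regular} if $\phi_tx$ is defined for all $t\ge0$. For every $(a,b)$ and almost every $\theta$, the flow is recurrent (Avila and Hubert \cite{AH}) and not ergodic (Fr\k{a}czek and Ulcigrai \cite{FU}). Its speed of diffusion is described by the following two results.

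\begin{theo}[Delecroix--Hubert--Leli\`evre \cite{DHL}; Barazer \cite{Ba}]
For every $(a,b)$, almost every $\theta$ and every regular $x$,
\[
\limsup_{t\to\infty}\frac{\log\dist(x,\phi_tx)}{\log t}=\frac23,
\qquad
\lim_{T\to\infty}\frac{\log\frac1T\int_0^T\dist(x,\phi_tx)\,dt}{\log T}=\frac23 .
\]
\end{theo}

Other obstacles are studied in \cite{DZ,Fou}, and exceptional directions in \cite{CHLP,Tu}. In the countably many directions where a pseudo-Anosov map lifts to the infinite surface, asymptotics of ergodic integrals are known \cite{BFRT,ACRT}. For typical directions, Barazer's theorem is the finest result on the distance that we know of. It does not exclude that the particle is near its origin most of the time, since an average can be carried by rare large values. In this paper we study the occupation time
\[
N(x,T,R)=\big|\{t\in[0,T]:\dist(x,\phi_tx)\le R\}\big|,
\]
and we find its exponent at all scales.

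\begin{thm}\label{A}
For every $(a,b)\in(0,1)^2$ there are constants $0<\kappa\le\kappa_\infty<1$ and $\frac23\le\rho<1$ such that the following holds for almost every $\theta$.
\begin{enumerate}
\item For almost every $x$ and every $\alpha\in[0,\frac23]$,
\[
\lim_{T\to\infty}\frac{\log N(x,T,T^\alpha)}{\log T}=\kappa+(1-\kappa)\frac{3\alpha}{2}.
\]
\item For almost every $x$ and every $p\in\R$,
\[
\lim_{T\to\infty}\frac{\log\frac1T\int_0^T(1+\dist(x,\phi_tx))^p\,dt}{\log T}=\max\Big(\frac{2p}{3},\,\kappa-1\Big).
\]
\item For every $\alpha\in[0,\frac23]$, the supremum of $N(x,T,T^\alpha)$ over all regular $x$ is $T^{\kappa_\infty+3(1-\kappa_\infty)\alpha/2+o(1)}$.
\item Every regular trajectory visits $T^{\rho+o(1)}$ squares of the unit grid up to time $T$.
\end{enumerate}
\end{thm}

The radius $T^\alpha$ may be multiplied by any positive constant. Thus the case $\alpha=0$ says that the time spent in any fixed ball around the starting point is $T^{\kappa+o(1)}$, which is a quantitative form of \cite{AH}.

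The billiard unfolds to a linear flow on a \emph{lattice cover}, that is, a connected $\Z^d$-cover $\tilde S$ of a compact translation surface $S$. Such a cover is given by a class $f=(f_1,\dots,f_d)\in H^1(S,\Z^d)$. Let $\M$ be the $\mathrm{SL}_2(\R)$-orbit closure of $S$. For almost every $\theta$, let $\Lambda\ge0$ be the largest of the Lyapunov exponents of the $f_i$ for the Kontsevich--Zorich cocycle, along the Teichm\"uller ray of direction $\theta$. We keep the notation $\phi_t$, $\dist$ and $N$ on $\tilde S$. The main theorem of \cite{Ba} is the case $p=1$ of the last assertion below.

\begin{thm}\label{B}
Let $\tilde S\to S$ be any lattice cover. There is $\delta>0$, depending only on $\M$, such that for almost every $\theta$ and all $\alpha\in[0,\Lambda]$,
\begin{equation}\label{saving}
\sup_{x\ \mathrm{regular}}N(x,T,T^\alpha)\le T^{1-\delta(\Lambda-\alpha)+o(1)} .
\end{equation}
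Moreover, for every regular $x$, the ratio $\log(1+\dist(x,\phi_tx))/\log t$ tends to $\Lambda$ along a set of times of density one, and
\[
\frac1T\int_0^T(1+\dist(x,\phi_tx))^p\,dt=T^{p\Lambda+o(1)}\qquad\text{for all }p\ge-\delta .
\]
\end{thm}

Theorem \ref{A} comes from a description of the local times of every trajectory. We say that the cover has \emph{rank two} if each $f_i$ lies in a flat subbundle $V_i$ of the Hodge bundle over $\M$ which has rank two, is spanned by integer classes, and has Lyapunov exponents $\pm\Lambda$, with $\Lambda>0$ independent of $i$. The wind-tree has rank two, with $\Lambda=\frac23$.

Fix a Lipschitz map $F:\tilde S\to\R^d$ with $F(\mathbf n\cdot y)=F(y)+\mathbf n$ for $\mathbf n\in\Z^d$. For the wind-tree, $F$ is the position in the plane. Let $\mathcal B(R)$ be the grid of half-open cubes of side $R$ in $\R^d$, and put
\[
\nu_{x,T}(B)=\big|\{t\in[0,T]:F(\phi_tx)\in B\}\big|.
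\]
We use the convention $0^0=0$.

\begin{thm}\label{C}
Suppose that the cover has rank two. There is a convex function $\tau:[0,\infty)\to\R$, depending only on $\M$ and the $V_i$, such that for almost every $\theta$, all $p\ge0$ and all $\beta\in[0,1]$,
\begin{equation}\label{spectrum}
\sum_{B\in\mathcal B(T^{\beta\Lambda})}\nu_{x,T}(B)^p=T^{p\beta+(1-\beta)\tau(p)+o(1)},
\end{equation}
uniformly over regular points $x$. The function $\tau$ is differentiable at $1$, and $\tau(1)=1$. If the flow is recurrent in almost every direction, then $\tau(0)<1$.
\end{thm}

The constants of Theorem \ref{A} are $\kappa=\tau'(1)$, $\kappa_\infty=\lim_{p\to\infty}\tau(p)/p$ and $\rho=\tau(0)$. We do not know their numerical values. We also leave open the existence of exact exponents for covers that do not have rank two, for which we only prove Theorem \ref{B}.

We use renormalization by towers, as in the work of Zorich \cite{Zo}, Forni \cite{Fo}, Bufetov \cite{Bu} and \cite{DHL,Ba}. We cut a Teichm\"uller ray into long steps, and code each point of a trajectory by the chain of rectangles containing it. The main point is that, in rank two, the position of the particle determines this chain up to a small number of choices. The reason is that the class complementary to $f_i$ in $V_i$ is contracted, a fact already exploited in \cite{AH,FU,Tu}. The sums \eqref{spectrum} then almost factor over the steps.

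This mechanism is borrowed from the study of Pisot Bernoulli convolutions and self-similar measures \cite{Ga,LN,PS}. The number $1-\kappa$ is an analogue of Garsia's entropy, and we obtain it by Derriennic's subadditive argument for random walks \cite{De}. The factorization lets us work with the genericity theorem of Chaika and Eskin, and hence with all obstacles.

Section \ref{s:back} sets up the rectangles and estimates their size in the cover. Section \ref{s:ball} proves Theorem \ref{B}, and Section \ref{s:local} proves Theorems \ref{C} and \ref{A}. The construction of the rectangles is given in the appendix.

\section{Background facts and constructions}\label{s:back}

\subsection*{Lattice coverings}
We normalize $S$ to have area one. We denote by $\Sigma$ its singular set, marking a point if $S$ is a torus. Since $\Z^d$ acts cocompactly on $\tilde S$, the map $F$ is a quasi-isometry. In particular, for fixed $r_0>0$ and all $R\ge1$:
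\begin{equation}\label{cover}
\parbox{0.85\textwidth}{a ball of radius $r_0R$ meets $F^{-1}(B)$ for $O(1)$ cubes $B\in\mathcal B(R)$, and each $F^{-1}(B)$ is covered by $O(1)$ sets of diameter at most $r_0R$.}
\end{equation}
For any real class $c$ we choose a Lipschitz function $F_c$ on the maximal abelian cover such that $F_c(\gamma y)=F_c(y)+\langle c,\gamma\rangle$ for all integer homology classes $\gamma$. For $c=f_i$ we take the coordinate $F_i$ of $F$.

\subsection*{Dynamics in the moduli space}
As usual, we work in the finite cover of the stratum obtained by fixing a basis of homology modulo $3$, which is a manifold. The Teichm\"uller flow is $g_s=\mathrm{diag}(e^s,e^{-s})$. On $H^1(Y,\R)$ we use the norm
\[
\|c\|_Y=\sup_\gamma\frac{|\langle c,\gamma\rangle|}{\mathrm{length}_Y(\gamma)},
\]
where $\gamma$ runs over closed curves. It depends continuously on $Y$, so it is comparable to the Hodge norm over compact sets.

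Given $X\in\M$, we view all the surfaces $g_sX$ as flat metrics $\dist_s$ on $X$, and we write $\|c\|_s=\|c\|_{g_sX}$. Passing from time $r$ to time $s$ changes lengths and norms by a factor at most $e^{|s-r|}$.

\begin{theo}[Eskin--Mirzakhani--Mohammadi \cite{EM,EMM}; Chaika--Eskin \cite{CE}]
The set $\M$ is the support of an ergodic $\mathrm{SL}_2(\R)$-invariant probability measure $\mu$. For almost every $\theta$, the surface $X$ obtained by rotating $S$ so that $\theta$ becomes vertical has the following properties.
\begin{itemize}
\item The orbit $(g_sX)_{s\ge0}$ equidistributes with respect to $\mu$.
\item For each class $c\ne0$, the limit $\lambda(c)=\lim\frac1s\log\|c\|_s$ exists and is a Lyapunov exponent of $\mu$. The exponents which occur in a given continuous invariant subbundle are those of $\mu$ on that subbundle.
\end{itemize}
\end{theo}

We call $X\in\M$ \emph{generic} if it has these properties and has no horizontal or vertical saddle connection. Almost every rotation of $S$ is generic, and so is $\mu$-almost every surface. From now on $X$ is generic, $\tilde X$ is its cover, and $\phi_t$ is the vertical flow. Error terms may depend on $X$, but never on the starting point. Nonzero integer classes have norm bounded below over compact sets, so $\lambda(f_i)\ge0$. In rank two, this gives $\lambda(f_i)=\Lambda$.

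For every $L>0$, the sequence $(g_{jL}X)_{j\ge0}$ also equidistributes. Indeed, a limit $\mu'$ of its empirical measures is $g_L$-invariant and satisfies $\frac1L\int_0^L(g_s)_*\mu'\,ds=\mu$. By Moore's theorem $\mu$ is ergodic for $g_L$, hence extremal, so $\mu'=\mu$.

\subsection*{The wind-tree cover}
We use the following facts from \cite[Sections 3 and 4]{DHL}. The unfolded billiard is a $\Z^2$-cover of a surface of genus five, on which the Klein group acts by translations. The classes $f_1$ and $f_2$ lie in two of the isotypic components of this action. These components are rational and have dimension two. They form flat subbundles over $\M$ with exponents $\pm\frac23$, for every $(a,b)$. So the cover has rank two. Note that \eqref{cover} also holds for the Euclidean distance $|F(y)-F(y')|$.

\subsection*{Nested rectangles}
Our rectangles have horizontal and vertical sides. They contain their left and bottom sides but not the other two.

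\begin{lem}\label{rect}
Let $Y$ have no horizontal or vertical saddle connection. There are finite partitions $\Rec_s(Y)$ of $Y\setminus\Sigma$ into rectangles, for $s\in\R$, with the following properties.
\begin{enumerate}
\item $\Rec_s(Y)=\Rec_0(g_sY)$. The union $I_s$ of the horizontal sides consists of initial segments of the horizontal separatrices, and it decreases with $s$.
\item If $r\le s$, then $I_r$ cuts each $Q\in\Rec_s$ into finitely many \emph{floors}. Each floor has the width of $Q$, lies in some $P\in\Rec_r$, and has the height of $P$.
\item Call a time exceptional if it belongs to a certain countable set depending on $Y$. For any finitely many non-exceptional times, the corresponding partitions of all nearby surfaces without such connections are isotopic to those of $Y$, simultaneously, and the side lengths vary continuously.
\end{enumerate}
\end{lem}

Elements of $\Rec_s$, and their lifts to covers, are called rectangles of \emph{level} $s$. Their heights $h(Q)$ are measured in the original surface. A \emph{crossing} of level $s$ is a vertical segment going from the bottom to the top of such a rectangle. For $r\le s$, a crossing of level $s$ is a concatenation of crossings of level $r$, and every crossing of level $r$ occurs in this way.

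By Fubini's theorem, a given time is non-exceptional for $\mu$-almost every $Y$. Consider a property of $Y$ defined by the combinatorics of finitely many levels and by strict inequalities between continuous quantities. By Lemma \ref{rect}(3) it persists near almost every surface which has it. If it holds with probability greater than $1-\eps$, we can therefore find finitely many small open balls with $\mu$-null boundaries, whose union has measure greater than $1-\eps$, such that on each ball the property holds and the combinatorics is constant. Here and below we ignore surfaces with horizontal or vertical saddle connections. The sets $K$ and $U$ will always be chosen in this way, so that equidistribution applies to them.

\subsection*{Thick times and good steps}
Given $\eps>0$, choose a relatively compact set $K$ with $\mu(K)>1-\eps$, and $C_0\ge2$, such that all sides of level $0$ rectangles lie in $[C_0^{-1},C_0]$ for $Y\in K$. The letter $C$ denotes constants depending only on $K$ and, in rank two, on the $V_i$.

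A time $s$ is \emph{thick} if $g_sX\in K$. At such a time there are at most $C_0^2$ rectangles, with heights in $[C_0^{-1}e^s,C_0e^s]$ and widths in $[C_0^{-1}e^{-s},C_0e^{-s}]$. If $r\le s$ are thick, a rectangle of level $s$ has at most $C_0^2e^{s-r}$ floors of level $r$. By equidistribution, the gap between consecutive thick multiples of any fixed $L$ is $o(s)$. In particular $I_s$ shrinks to $\Sigma$, the widths tend to $0$ and the heights tend to infinity. The vertical flow is minimal \cite{Ke}, so every long enough vertical segment meets a given open set. Hence
\begin{equation}\label{mix}
\parbox{0.85\textwidth}{for fixed $r$ and all large $s$, every rectangle of $\Rec_s$ meets every rectangle of $\Rec_r$.}
\end{equation}

Next we shall choose an integer $L\ge2\log C_0$ and a set $U\subset K\cap g_{-L}K$ with $\mu(U)>1-5\eps$. These choices will not depend on $X$. Given thick multiples $n_0\le n$ of $L$, list all the thick multiples between them as
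\[
n_0=s_0<s_1<\dots<s_k=n .
\]
The \emph{step} $[s_j,s_{j+1}]$ is \emph{good} if $g_{s_j}X\in U$, and then it has length $L$. Otherwise it is \emph{bad}. No multiple $s$ of $L$ in a bad step $[s_j,s_{j+1})$ has $g_sX\in U$. Therefore, uniformly in $n_0\ge 0$,
\begin{equation}\label{bad}
\text{the bad steps have total length at most }5\eps(n-n_0)+o(n).
\end{equation}
Over any step of length $l$, each rectangle has at most $e^{2l}$ floors.

\subsection*{Size of a crossing}
Let $\Delta_s(c)$ be $1$ plus the supremum of the oscillations of $F_c$ along lifted crossings of level $s$. It is nondecreasing in $s$, and over a step of length $l$ it is multiplied by at most $e^{2l}$.

Choose $s_*\ge0$ so that for $s\ge s_*$ the function $F_c$ varies by at most $\frac12$ along the horizontal segments of any rectangle of level $s$. For such $s$, its oscillation on the closure of a lifted rectangle is at most $\Delta_s(c)$, and its oscillations along two crossings of the same rectangle differ by at most $1$. The next lemma is a uniform version of \cite[Theorem 2]{DHL}.

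\begin{lem}\label{size}
For thick $s\ge s_*$ we have $\|c\|_s\le C\Delta_s(c)$. If $\lambda(c)\ge0$, then $\log\Delta_s(c)=\lambda(c)s+o(s)$. If $\lambda(c)<0$, then $\Delta_s(c)$ is bounded.
\end{lem}

\begin{proof}
At a thick time $s$, the rectangles have bounded $\dist_s$-diameter, and only boundedly many homology classes have a representative of bounded length. So a lifted curve of $\dist_s$-length $l$ meets at most $C(1+l)$ closed rectangles. Essential closed curves have length at least $1/C$. Hence $|\langle c,\gamma\rangle|\le C\,\mathrm{length}_s(\gamma)\,\Delta_s(c)$, which is the first assertion.

Now let $t_0<t_1<\cdots$ be the thick positive integers, and fix a point $o\in X$. For $y$ in the maximal abelian cover, let $o_j(y)$ be a lift of $o$ closest to $y$ for $\dist_{t_j}$. Then $\dist_{t_j}(o_j(y),o_{j+1}(y))\le Ce^{t_{j+1}-t_j}$, so
\[
|F_c(o_j(y))-F_c(o_{j+1}(y))|\le Ce^{t_{j+1}-t_j}\|c\|_{t_j}.
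\]
The difference $F_c(y)-F_c(o_0(y))$ is bounded. If $y,y'$ lie in one rectangle of level $t_k$, then $|F_c(o_k(y))-F_c(o_k(y'))|\le C\|c\|_{t_k}$. Summing gives
\[
\Delta_{t_k}(c)\le O(1)+C\sum_{j\le k}e^{t_{j+1}-t_j}\|c\|_{t_j}.
\]
The general term is $e^{\lambda(c)t_j+o(t_j)}$. The lemma follows from the two bounds and the monotonicity of $\Delta_s$.
\end{proof}

For large $T$, let $n=n(T)$ be the largest thick multiple of $L$ with $2C_0e^n\le T$. Then $n=\log T+o(\log T)$, and
\begin{equation}\label{traj}
\parbox{0.85\textwidth}{a trajectory of length $T$ contains a crossing of level $n$, and is covered by $T^{o(1)}$ such crossings.}
\end{equation}
With Lemma \ref{size}, this gives, for any lattice cover and uniformly in $x$,
\begin{equation}\label{diam}
\max_{t\le T}\dist(x,\phi_tx)\le T^{\Lambda+o(1)}.
\end{equation}

\section{Time spent in a ball}\label{s:ball}

In this section we prove Theorem \ref{B}. If $\Lambda=0$, it follows from \eqref{diam}. Assume $\Lambda>0$, choose $i$ with $\lambda(f_i)=\Lambda$, and write $\Delta_s=\Delta_s(f_i)$.

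\subsection*{The power saving}
Let $\eps$ be the smallest positive exponent of $\mu$ divided by $22$. By \eqref{mix} and the invariance of $\mu$, we can choose $L\ge\max(2\log C_0,\eps^{-1}\log6)$ and $U$ with $\mu(U)>1-5\eps$ such that every $Y\in U$ has the following property: the surfaces $Y$, $g_LY$, $g_{2L}Y$ lie in $K$, and every rectangle of $\Rec_{2L}(Y)$ meets every rectangle of $\Rec_L(Y)$.

Fix $R>0$. Let $\omega_s$ be the supremum, over lifted crossings of level $s$ and intervals $\Pi$ of length $R$, of the proportion of the crossing which lies in $F_i^{-1}(\Pi)$. By concatenation, $\omega_s$ is nonincreasing in $s$.

\begin{lem}\label{drop}
Suppose that $s\ge s_*$, $g_sX\in U$, $\Delta_s\ge R$ and $\Delta_{s+L}\ge6\Delta_s$. Then $\omega_{s+2L}\le(1-C_0^{-2}e^{-2L})\,\omega_s$.
\end{lem}

\begin{proof}
A crossing of level $s+2L$ contains a crossing of every rectangle of $\Rec_{s+L}$. So the oscillation of $F_i$ along it is at least $\Delta_{s+L}-2>3\Delta_s$. If all its subcrossings of level $s$ met $F_i^{-1}(\Pi)$, this oscillation would be at most $R+2\Delta_s\le3\Delta_s$. Hence one of them misses $F_i^{-1}(\Pi)$. It takes up a proportion at least $C_0^{-2}e^{-2L}$ of the whole crossing, and the definition of $\omega_s$ applies to the others.
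\end{proof}

The bound \eqref{saving} is trivial for $\alpha=\Lambda$. Let $\alpha<\Lambda$, and let $R$ be a constant multiple of $T^\alpha$ such that $F_i$ maps each ball of radius $T^\alpha$ into an interval of length $R$. Let $n=n(T)$, and let $n_0\ge s_*$ be the first thick multiple of $L$ with $\Delta_{n_0}\ge R$. By Lemma \ref{size}, $n_0=(\alpha/\Lambda)\log T+o(\log T)$.

Let $k'$ be the number of good steps between $n_0$ and $n$ over which $\Delta$ is multiplied by at least $6$. Each of them increases $\log\Delta$ by at most $2L$. Each other good step increases it by at most $\log6\le\eps L$. Using \eqref{bad} for the bad steps, we get
\[
\Lambda(n-n_0)-o(n)\le\log\frac{\Delta_n}{\Delta_{n_0}}\le2Lk'+11\eps(n-n_0)+o(n).
\]
Since $11\eps\le\Lambda/2$, this gives $k'\ge\Lambda(n-n_0)/(4L)-o(n)$. We can thus apply Lemma \ref{drop} on at least $k'/2-1$ non-overlapping intervals $[s,s+2L]$ contained in $[n_0,n]$. With $\delta=C_0^{-2}e^{-2L}/(8L)$, we obtain
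\[
\omega_n\le e^{-\delta\Lambda(n-n_0)+o(n)}=T^{-\delta(\Lambda-\alpha)+o(1)}.
\]
Together with \eqref{traj}, this proves \eqref{saving}.

\subsection*{End of the proof of Theorem \ref{B}}
By \eqref{diam} and \eqref{saving}, for every $\eta>0$ the times $t$ at which $\log(1+\dist(x,\phi_tx))/\log t$ differs from $\Lambda$ by more than $\eta$ have density zero. A diagonal argument gives convergence along a set of density one.

Put $J_p=\int_0^T(1+\dist(x,\phi_tx))^p\,dt$. For $p\ge0$, the same two estimates give $J_p=T^{1+p\Lambda+o(1)}$. For $p<0$, suppose that $N(x,T,T^\alpha)\le T^{\sigma(\alpha)+o(1)}$ on $[0,\Lambda]$, for an affine function $\sigma$ with $\sigma(\Lambda)=1$. Split the integral according to the position of the distance among the numbers $T^{j\Lambda/m}$, $0\le j\le m$, and let $m\to\infty$. The affine function $p\alpha+\sigma(\alpha)$ is largest at an endpoint, so
\begin{equation}\label{moment}
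T^{1+p\Lambda+o(1)}\le J_p\le T^{\max(\sigma(0),\,1+p\Lambda)+o(1)},
\end{equation}
where the lower bound comes from \eqref{diam}. By \eqref{saving} we may take $\sigma(0)=1-\delta\Lambda$. The two sides then agree for $p\ge-\delta$. \qed

\section{Local times}\label{s:local}

From now on the cover has rank two. We write $\Delta^i_s=\Delta_s(f_i)$, and we take $s_*$ suitable for all the $f_i$.

\subsection*{Multiplicities}
For $Y\in\M$, let $\hat Y\to Y$ be the abelian cover whose deck group $\Gamma$ is the image of $H_1(Y,\Z)$ in $\bigoplus_iV_i^*$. The functions $F_c$ with $c\in V_i$ are defined on $\hat Y$, and $\hat X$ covers $\tilde X$. Let $\hat\Rec_s$ be the set of lifts to $\hat Y$ of the rectangles of level $s$.

For $r\le s$, $P\in\hat\Rec_r$ and $Q\in\hat\Rec_s$, let $M_{r,s}(P,Q)$ be the number of floors of $Q$ which lie in $P$. Lemma \ref{rect}(2) gives, for $r\le s\le s'$,
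\begin{equation}\label{product}
M_{r,s'}(P,Q)=\sum_{P'\in\hat\Rec_s}M_{r,s}(P,P')\,M_{s,s'}(P',Q).
\end{equation}
We denote by $Z_p^+(r,s)$ and $Z_p^-(r,s)$ the maximum and the minimum over $Q$ of $\sum_PM_{r,s}(P,Q)^p$. For $y\in Y$ we put $m_{r,s}(y)=M_{r,s}(P,Q)$, where $P$ and $Q$ contain the same lift of $y$.

\begin{lem}\label{king}
There is $\kappa\in[0,1]$ such that $\frac1n\log m_{0,n}(y)\to\kappa$ along the integers, for $\mu$-almost every $Y$ and almost every $y\in Y$.
\end{lem}

\begin{proof}
The map $g_1$ acts on pairs $(Y,y)$, and preserves the probability measure given by $\mu$ and the area. By \eqref{product}, $m_{r,s'}\ge m_{r,s}m_{s,s'}\ge1$. By Kingman's theorem for nonnegative superadditive sequences, $\frac1n\log m_{0,n}$ converges almost everywhere to an invariant function $\kappa(Y,y)\ge0$. It is at most $1$, because $m_{0,n}=O(e^n)$ at thick times.

By invariance, $\kappa(Y,y)=\lim_n\frac1n\log m_{r,n}(y)$ almost everywhere, for every integer $r\ge0$. A regular vertical segment from $y$ to $\phi_ty$ avoids $I_r$ when $r$ is large, and then $m_{r,n}(y)=m_{r,n}(\phi_ty)$ for all $n\ge r$. So $\kappa(Y,\cdot)$ is invariant under the vertical flow. This flow is ergodic for $\mu$-almost every $Y$, by \cite{KMS} and the rotation invariance of $\mu$. Thus $\kappa$ depends only on $Y$, and it is constant because $g_1$ is ergodic for $\mu$.
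\end{proof}

\subsection*{Choice of the good steps}
Fix $\eps\in(0,\frac1{10})$, choose $K$ and $C_0$ as in Section \ref{s:back}, and put $A=\eps^{-1}\log(2C_0^2)$. Let $D(Y)$ be the finite set of $\gamma\in\Gamma$ for which there is $P\in\hat\Rec_0$ such that $P$ and $\gamma P$ meet a common rectangle of $\hat\Rec_L$. Put
\[
H_1=e^{(\Lambda+\eps)L},\qquad H_2=e^{\eps L}.
\]

\begin{lem}\label{good}
For every large integer $L$, there is a set $U\subset K\cap g_{-L}K$ with $\mu(U)>1-5\eps$ whose elements $Y$ have the following properties.
\begin{enumerate}
\item[(a)] Each $V_i$ has a basis $(u,v)$ such that $\frac14<\|\xi u+\eta v\|_Y<2$ whenever $|\xi|+|\eta|=1$, and such that
\[
|\langle u,\gamma\rangle|<H_1,\qquad|\langle v,\gamma\rangle|<H_2\qquad\text{for all }\gamma\in D(Y).
\]
\item[(b)] $Z_p^+(0,L)\le e^{(1+p)\eps L}Z_p^-(0,L)$ for all $p\ge0$.
\item[(c)] $\log Z_{1+q}^+(0,L)\le L(1+q\kappa+2\eps|q|)$ for $q=\pm A/L$.
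\end{enumerate}
\end{lem}

\begin{proof}
These properties are of the kind discussed after Lemma \ref{rect}, and we have $\mu(K\cap g_{-L}K)>1-2\eps$. So it suffices to show that, for large $L$, each of them fails on a subset of $K\cap g_{-L}K$ of measure less than $\eps$.

(a) For generic $Y$, take a unit vector $v\in V_i$ with exponent $-\Lambda$. Take a linear form of norm one on $V_i$ with value $1$ at $v$, and a unit vector $u$ in its kernel. Then $\frac13\le\|\xi u+\eta v\|_Y\le1$ when $|\xi|+|\eta|=1$. For $c\in\{u,v\}$, $\gamma\in D(Y)$ and large $L$, we have $|\langle c,\gamma\rangle|\le\Delta_L(c)+O(1)$. By Lemma \ref{size}, property (a) holds at $Y$ for all large $L$.

(b) By \eqref{mix} there are $l_0$ and $N_0$ such that, with probability greater than $1-\eps$, every rectangle of $\Rec_{l_0}$ meets every rectangle of $\Rec_0$ and has at most $N_0$ floors. If $g_{L-l_0}Y$ has this property, then \eqref{product} gives
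\[
Z_p^+(0,L)\le N_0^{\max(1,p)}Z_p^+(0,L-l_0),\qquad Z_p^+(0,L-l_0)\le Z_p^-(0,L).
\]
It remains to take $L$ so large that $N_0\le e^{\eps L}$.

(c) By Lemma \ref{king}, with probability tending to $1$, the points $y$ with $|\log m_{0,L}(y)-\kappa L|>\eps L$ fill an area at most $e^{-2A}$. At all points $|\log m_{0,L}-\kappa L|\le2L$. Since $|q|L=A$, it follows that
\[
\int_Ym_{0,L}^q\le e^{q\kappa L}\big(e^{\eps A}+1\big)\le2e^{q\kappa L+\eps A}.
\]
Now $\sum_PM_{0,L}(P,Q)^{1+q}$ is the sum of the values of $m_{0,L}^q$ over the floors of $Q$, and each floor has area at least $C_0^{-2}e^{-L}$. So this sum is at most $2C_0^2e^{L+q\kappa L+\eps A}=e^{L+q\kappa L+2\eps A}$.
\end{proof}

We fix such $L$ and $U$, with $L\ge A$ and $L$ large compared with the constants $C$ below.

\subsection*{Counting chains}
Let $s_*\le n_0=s_0<\dots<s_k=n$ be a subdivision into steps. A \emph{chain} in $Q\in\hat\Rec_n$ is a sequence $(P_0,\dots,P_k)$ such that $P_j\in\hat\Rec_{s_j}$, $P_k=Q$, and each $P_j$ meets $P_{j+1}$. The next proposition is the reason for the rank two hypothesis.

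\begin{prop}\label{chains}
Let $\Pi\subset\R^d$ be a box whose $i$-th side has length at most $\Delta^i_{n_0}$. The number of chains in $Q$ all of whose rectangles meet $F^{-1}(\Pi)$ is at most $e^{24d\eps n+o(n)}$, uniformly in $n_0$, $Q$ and $\Pi$.
\end{prop}

\begin{proof}
Consider a step $[s,s+l]$ and a rectangle $Q'\in\hat\Rec_{s+l}$. We bound the number of $P\in\hat\Rec_s$ which meet both $Q'$ and $F^{-1}(\Pi)$.

If the step is bad, this number is at most $e^{2l}$. Since $\Delta^i_{s+l}\le e^{2l}\Delta^i_s$, it is at most
\begin{equation}\label{badcount}
\prod_i\big(e^{4l}\,\Delta^i_s/\Delta^i_{s+l}\big).
\end{equation}

Suppose that the step is good. Fix $i$, and write $\Delta=\Delta_s^i$, $\Delta'=\Delta^i_{s+L}$ and $D=D(g_sX)$. Write $f_i=\xi u+\eta v$ in the basis given by Lemma \ref{good}(a) for $g_sX$. By Lemma \ref{size}, $|\xi|+|\eta|\le C\Delta$. Hence
\[
|\langle f_i,\gamma\rangle|\le|\xi|H_1+C\Delta H_2\qquad\text{for all }\gamma\in D .
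\]
The rectangles of level $s$ which meet a given rectangle of level $s+L$ fall into at most $C_0^2$ orbits of $\Gamma$. Within one orbit they differ by elements of $D$. So the image under $F_i$ of a crossing of level $s+L$ is an interval covered by $C_0^2$ sets of diameter at most $\Delta+|\xi|H_1+C\Delta H_2$. This gives
\begin{equation}\label{growth}
\Delta'\le C(|\xi|H_1+\Delta H_2)\le CH_1\Delta .
\end{equation}

Now suppose that $P$ and $\gamma P$ both meet $Q'$ and $F^{-1}(\Pi)$. Then $\gamma\in D$ and $|\langle f_i,\gamma\rangle|\le2\Delta$. It follows that $|\xi|\,|\langle u,\gamma\rangle|\le C\Delta H_2$. Multiplying the first inequality of \eqref{growth} by $|\langle u,\gamma\rangle|$, we find
\[
|\langle u,\gamma\rangle|\le CH_1H_2\,\Delta/\Delta',\qquad|\langle v,\gamma\rangle|\le H_2 .
\]
By \eqref{growth}, we may assume that both right-hand sides are at least $1$. Over $K$, the space $V_i$ has a basis of integer classes of bounded norm. So distinct values of the pair $(\langle u,\gamma\rangle,\langle v,\gamma\rangle)$ are at distance at least $1/C$. There are therefore at most $CH_1H_2^2\Delta/\Delta'$ possibilities for the restriction of $\gamma$ to $V_i$.

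These restrictions determine $\gamma$. We multiply over $i$ and over the orbits, and absorb the constants in $e^{\eps L}$. The number of rectangles $P$ is then at most
\begin{equation}\label{goodcount}
\prod_i\big(e^{(\Lambda+4\eps)L}\,\Delta^i_s/\Delta^i_{s+L}\big).
\end{equation}

Finally, choose $P_{k-1},\dots,P_0$ in this order, and multiply the bounds \eqref{badcount} and \eqref{goodcount}. The ratios telescope. By \eqref{bad}, the number of chains is at most
\[
\prod_i\Big(e^{(\Lambda+4\eps)(n-n_0)+20\eps n+o(n)}\,\Delta^i_{n_0}/\Delta^i_n\Big).
\]
Lemma \ref{size} gives $\log(\Delta^i_n/\Delta^i_{n_0})=\Lambda(n-n_0)+o(n)$, and the proposition follows.
\end{proof}

\subsection*{Existence of the spectrum}
Fix $p\ge0$ and $\beta\in[0,1]$. Let $n=n(T)$, and choose a thick multiple $n_0$ of $L$ in $[s_*,n]$ with $n_0=\beta n+o(n)$. Then $\Delta^i_{n_0}=T^{\beta\Lambda+o(1)}$ for all $i$. Denote the left side of \eqref{spectrum} by $\Phi_p$. We claim that
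\begin{equation}\label{factor}
pn_0+\sum_j\log Z_p^-(s_j,s_{j+1})-\mathcal E\ \le\ \log\Phi_p\ \le\ pn_0+\sum_j\log Z_p^+(s_j,s_{j+1})+\mathcal E,
\end{equation}
where $\mathcal E=24d\eps|p-1|n+o(n)$. We use repeatedly that, for $m$ nonnegative numbers, $(\sum z_j)^p$ and $\sum z_j^p$ differ by a factor at most $m^{|p-1|}$.

By \eqref{traj}, it suffices to prove \eqref{factor} for a single crossing of some $Q\in\hat\Rec_n$ in place of the trajectory. Each point of this crossing determines a chain $\mathbf P$, made of the rectangles which contain it. The time spent with chain $\mathbf P$ is
\[
w(\mathbf P)=h(P_0)\prod_jM_{s_j,s_{j+1}}(P_j,P_{j+1}).
\]
Let $w(\mathbf P,B)$ be the part of this time during which $F$ lies in the cube $B\in\mathcal B(T^{\beta\Lambda})$.

For fixed $\mathbf P$, only $T^{o(1)}$ cubes have $w(\mathbf P,B)>0$, since the $i$-th coordinate varies by at most $\Delta^i_{n_0}$ on $F(P_0)$. A fixed cube $B$ is covered by $T^{o(1)}$ boxes as in Proposition \ref{chains}, so at most $e^{24d\eps n+o(n)}$ chains have $w(\mathbf P,B)>0$. We compare both $\sum_B(\sum_{\mathbf P}w(\mathbf P,B))^p$ and $\sum_{\mathbf P}w(\mathbf P)^p$ with $\sum_{\mathbf P,B}w(\mathbf P,B)^p$. This shows that they differ by a factor at most $e^{\mathcal E}$. Now $h(P_0)$ is comparable to $e^{n_0}$. Summing $w(\mathbf P)^p$ successively over $P_0,P_1,\dots,P_{k-1}$ gives \eqref{factor}.

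Over a step of length $l$ we have $0\le\log Z_p^\pm\le2(1+p)l$. Put
\[
\tau_\eps(p)=\frac1L\int_U\log Z_p^+(0,L)\,d\mu .
\]
By equidistribution, the good steps contribute $(n-n_0)\tau_\eps(p)+o(n)$ to the sum of the $\log Z_p^+$. Using Lemma \ref{good}(b) and \eqref{bad} in \eqref{factor}, we get
\[
\frac{\log\Phi_p}{\log T}=p\beta+(1-\beta)\tau_\eps(p)+O\big(d(1+p)\eps\big)+o(1),
\]
with an absolute implied constant. The left side does not depend on $\eps$, and $\tau_\eps(p)$ does not depend on $X$, $x$ or $\beta$. Taking $\beta=0$, we see that $\tau_\eps(p)$ has a limit $\tau(p)$ as $\eps\to0$. Then \eqref{spectrum} follows for every $\beta$. We have $\tau(1)=1$ because $\Phi_1=T$, and $\tau$ is convex by H\"older's inequality.

\subsection*{Differentiability}
Take $\beta=0$ and $p=1+q$ in \eqref{factor}, with $q=\pm A/L$. Over a bad step of length $l$ there are at most $C_0^2e^l$ floors, and the nonzero multiplicities lie in $[1,e^{2l}]$. Since $\log C_0^2\le\eps A\le|q|l$, we have on such a step
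\[
\log Z_{1+q}^+\le l(1+3|q|)\le l(1+q\kappa+4|q|).
\]
On good steps we use Lemma \ref{good}(c). With \eqref{bad}, this gives
\[
\tau(1+q)\le1+q\kappa+(22+24d)\,\eps|q|\qquad\text{for }q=\pm A/L .
\]
By convexity, the right derivative of $\tau$ at $1$ is at most $\kappa+(22+24d)\eps$, and the left derivative is at least $\kappa-(22+24d)\eps$. Letting $\eps\to0$ shows that $\tau'(1)$ exists and equals $\kappa$.

\subsection*{Recurrence}
Suppose that $X$ is generic and that the vertical flow on $\tilde X$ is recurrent. Take a trajectory which returns to a bounded set at arbitrarily large times, and lift it to $\hat X$. Choose $v_i\in V_i$ with exponent $-\Lambda$. Every finite piece of the trajectory lies in a single crossing of high level, so $F_{v_i}$ is bounded along the trajectory by Lemma \ref{size}. Since $(f_i,v_i)$ is a basis of $V_i$, the map $(F_i,F_{v_i})_i$ is proper on $\hat X$. So the lifted trajectory returns to a compact set at arbitrarily large times.

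Fix a non-exceptional time $r$. The lifted trajectory crosses some rectangle of $\hat\Rec_r$ twice. Thus $M_{r,s}(P,Q)\ge2$ for some $s$, $P$ and $Q$. By \eqref{mix} and \eqref{product}, there is a non-exceptional time $s'$ such that for every $Q\in\hat\Rec_{s'}$ some $M_{r,s'}(P,Q)$ is at least $2$. Define
\[
\Theta(r,s)=\max_{Q\in\hat\Rec_s}\ \frac1{h(Q)}\sum_{P\in\hat\Rec_r,\ P\cap Q\ne\emptyset}h(P).
\]
Since $h(Q)=\sum_PM_{r,s}(P,Q)h(P)$, we always have $\Theta\le1$, and here $\Theta(r,s')<1$. By \eqref{product}, $\Theta(t,t'')\le\Theta(t,t')\Theta(t',t'')$ whenever $t\le t'\le t''$.

Put $L'=s'-r$. By Lemma \ref{rect}(3), $\Theta(0,L')$ stays below a constant smaller than $1$ on a neighborhood of $g_rX$. This neighborhood has positive measure, since $\mu$ has support $\M$. As $(g_{jL'}X)_j$ equidistributes, there is $\eta>0$ such that $\Theta(0,n)\le e^{-\eta n}$ for large $n$. So a crossing of thick level $n$ meets $O(e^{(1-\eta)n})$ rectangles of $\hat\Rec_0$. The image under $F$ of each of them meets boundedly many unit cubes. By \eqref{traj}, $\tau(0)\le1-\eta$. This completes the proof of Theorem \ref{C}. \qed

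\subsection*{End of the proof of Theorem \ref{A}}
Put $\rho=\tau(0)$ and $\kappa_\infty=\lim_{p\to\infty}\tau(p)/p$. Let $\alpha=\beta\Lambda$ and $\Psi(p)=p\beta+(1-\beta)\tau(p)$. We treat balls of radius $r_0T^\alpha$ for any fixed $r_0>0$, so the normalization of the area is harmless. Convexity gives $1-\rho\le\kappa\le\kappa_\infty$. The wind-tree flow is recurrent for every $(a,b)$ and almost every $\theta$ \cite{AH}. Hence $\rho<1$ and $\kappa>0$.

\emph{Statement (4).} This is \eqref{spectrum} with $p=\beta=0$, because every visited square is equal or adjacent to one in which the trajectory spends a positive time. By Theorem \ref{B}, the trajectory reaches distance $T^{\Lambda-o(1)}$. It is connected, so $\rho\ge\Lambda=\frac23$.

\emph{Statement (3).} For $p>1$ we have $\max_B\nu_{x,T}(B)^p\le\Phi_p\le T\max_B\nu_{x,T}(B)^{p-1}$. Letting $p\to\infty$ gives, uniformly in $x$,
\[
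\max_B\nu_{x,T}(B)=T^{\beta+(1-\beta)\kappa_\infty+o(1)}.
\]
By \eqref{cover}, this is an upper bound for $N(x,T,r_0T^\alpha)$. Also by \eqref{cover}, the trajectory spends a comparable time in some set of diameter at most $r_0T^\alpha$. Starting it near its first visit to this set gives the lower bound for the supremum. The symmetries of the table show that the supremum is the same for the four reflected directions. Finally, $\kappa_\infty\le1-\delta\Lambda<1$ by \eqref{saving}.

\emph{Statement (1).} Put $\sigma=\Psi'(1)=\beta+(1-\beta)\kappa$, and fix $\eta>0$. Since $\Psi(1)=1$, there is $q\in(0,1)$ such that
\[
\Psi(1\pm q)\le1\pm q\sigma+q\eta/2 .
\]
Let $E^+_T$ be the set of $x$ with $N(x,T,r_0T^\alpha)>T^{\sigma+\eta}$, and let $E^-_T$ be the set of $x$ with $N(x,T,r_0T^\alpha)<T^{\sigma-\eta}$. Both are periodic, so we view them in $X$. Fix a regular $x$, write $\nu=\nu_{x,2T}$, and use the grid $\mathcal B((2T)^\alpha)$.

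Suppose that $t\le T$, $\phi_tx\in E_T^+$ and $F(\phi_tx)\in B$. Then one of the boundedly many cubes $B'$ near $B$ has $\nu(B')$ at least a constant times $T^{\sigma+\eta}$. As $\nu(B)\nu(B')^q\le\nu(B)^{1+q}+\nu(B')^{1+q}$, we obtain
\[
\big|\{t\le T:\phi_tx\in E_T^+\}\big|\le O(1)\,T^{-q(\sigma+\eta)}\sum_B\nu(B)^{1+q}\le T^{1-q\eta/2+o(1)}.
\]

Next let $G$ be a set of diameter at most $r_0T^\alpha$. After a time $t\le T$ at which $\phi_tx\in G\cap E_T^-$, the trajectory spends less than $T^{\sigma-\eta}$ in $G$ up to time $T$. So the set of such times has measure at most $T^{\sigma-\eta}$. By \eqref{cover},
\begin{align*}
\big|\{t\le T:\phi_tx\in E_T^-\}\big|&\le O(1)\sum_B\min\big(\nu(B),T^{\sigma-\eta}\big)\\
&\le O(1)\,T^{q(\sigma-\eta)}\sum_B\nu(B)^{1-q}\le T^{1-q\eta/2+o(1)}.
\end{align*}

Both bounds are uniform in $x$. We integrate them over $X$ and use the invariance of the area. This shows that $E_T^\pm$ have area at most $T^{-q\eta/2+o(1)}$. By the Borel--Cantelli lemma, almost every $x$ satisfies (1) along $T=2^j$ for all rational $\beta\in[0,1]$. Since $N$ is monotone in $T$ and in the radius, (1) follows for all $T$ and all $\beta$.

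\emph{Statement (2).} For $p\ge0$, this is part of Theorem \ref{B}. For $p<0$, statement (1) lets us apply \eqref{moment} with $\sigma(0)=\kappa$. It also gives the missing lower bound $J_p\ge2^pN(x,T,1)=T^{\kappa+o(1)}$. Hence $J_p/T=T^{\max(p\Lambda,\,\kappa-1)+o(1)}$. \qed

\appendix
\section{Proof of Lemma \ref{rect}}

We adapt the classical construction of Markov partitions for pseudo-Anosov maps \cite{FLP}. By \cite{Ke}, all horizontal and vertical separatrices are dense, and there is no closed horizontal or vertical leaf.

Let $J_s^0$ be the union of the initial segments of length $e^s$ of all vertical separatrices, upward and downward. Follow each horizontal separatrix, leftward or rightward, until it first meets $J_s^0$ at a distance at least $e^{-s}$ from its origin. Let $I_s$ be the union of these segments. Then follow each vertical separatrix until it first meets $I_s$ at a distance strictly greater than $e^s$. Let $J_s$ be the union of these segments. The construction commutes with the Teichm\"uller flow. For $r\le s$ we have $J_r^0\subset J_s^0$, hence $I_s\subset I_r$, hence $J_r\subset J_s$.

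The regular endpoints of $I_s$ lie on $J_s^0$, so they are interior points of $J_s$. The regular endpoints of $J_s$ lie on $I_s$ and not on $J^0_s$, so they are interior points of $I_s$. Every horizontal or vertical separatrix has an initial segment in the graph $I_s\cup J_s$. Thus all the corners of the complementary regions are right angles. Each boundary component of a region has a corner, because there is no closed leaf. By the Gauss--Bonnet formula, each region is a disc with four corners, that is, a rectangle. This defines $\Rec_s$ and proves (1).

Let $r\le s$ and $Q\in\Rec_s$. The interior of $Q$ misses $J_r$, so it contains no endpoint of $I_r$. Hence $I_r$ cuts $Q$ from side to side. The interior of each piece misses $I_r\cup J_r$, and its bottom and top lie in $I_r$. So the piece lies in a rectangle of $\Rec_r$ and has its full height. This proves (2).

Call $s$ exceptional if a horizontal separatrix meets a vertical one at distance $e^{-s}$ along the former or at distance $e^s$ along the latter. There are countably many intersection points, hence countably many exceptional times. Given finitely many non-exceptional times, choose initial segments of the separatrices which contain all the corresponding sets $I_s$ and $J_s$, and which do not end at intersection points. These segments cross transversally at finitely many points, none of which is at one of the distances $e^{\mp s}$ used in the construction. The pattern of crossings, and their positions relative to these distances, are therefore unchanged by a small deformation of $Y$, and the distances between crossings vary continuously. These data determine the partitions, which proves (3). \qed

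\end{document}
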